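\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{note}[thm]{Note}
\numberwithin{equation}{section}

\DeclareMathOperator{\Real}{Re}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\bC}{\mathbf{C}}
\newcommand{\bE}{\mathbf{E}}
\newcommand{\bT}{\mathbf{T}}
\newcommand{\bU}{\mathbf{U}}
\newcommand{\bZ}{\mathbf{Z}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cH}{\mathcal{H}}

\begin{document}

\title{Sharp similarity bounds for multivariable $\rho$-contractions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $C_{\rho,N}$ be Kalyuzhny\u{\i}-Verbovetzki\u{\i}'s class of $N$-variable $\rho$-contractions. It is known that for $\rho>1$ and $N>1$ some members of this class are not simultaneously similar to members of $C_{1,N}$. We determine the extent of this failure. For $1\leq\sigma\leq\rho$, let $K_N(\rho,\sigma)$ be the infimum of the numbers $u>0$ such that every tuple in $u^{-1}C_{\rho,N}$ is simultaneously similar to a tuple in $C_{\sigma,N}$. We prove that
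\[
(\rho/\sigma)^{1-1/N}\leq K_N(\rho,\sigma)\leq\gamma_N(\rho/\sigma)^{1-1/N},
\]
where $\gamma_N$ depends only on $N$ and tends to $1$ as $N\to\infty$. The upper bound is achieved by a similarity of condition number at most $\rho/\sigma$. The lower bound comes from an explicit tuple of matrices in $C_{\rho,N}$ which is not similar to a member of any smaller class $C_{\sigma,N}$. We also show that every member of $C_{\rho,N}$ acquires a uniform unitary $\rho$-dilation after division by a factor of the optimal order $\rho^{1-1/N}$.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

A Hilbert space operator belongs to the class $C_\rho$ of B.~Sz.-Nagy and C.~Foia\c{s} \cite{SzNF1} if its positive powers are $\rho$ times the compressions of the powers of a unitary operator. These classes grow with $\rho$, but for $\rho\geq1$ they all coincide up to similarity, because every operator in $C_\rho$ is similar to a contraction \cite{SzNF2}. K.~Okubo and T.~Ando \cite{OAn} showed that a similarity of condition number at most $\rho$ suffices; see \cite{HM} for a recent proof. G.~Popescu \cite{Po} extended the similarity theorem to tuples of operators whose $\rho$-dilations are isometries with orthogonal ranges.

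In \cite{K1}, D.~S.~Kalyuzhny\u{\i}-Verbovetzki\u{\i} introduced the classes $C_{\rho,N}$ associated with the polydisk. They consist of the tuples $\bA=(A_1,\ldots,A_N)$ whose linear pencil $z_1A_1+\cdots+z_NA_N$ has a $\rho$-dilation to a pencil which is unitary on the torus $\mathbb{T}^N$. He carried much of the classical theory over to these classes, and discovered that the similarity theorem is an exception: if $\rho>1$ and $N>1$, some $\bA\in C_{\rho,N}$ is not simultaneously similar to a member of $C_{1,N}$. He recovered the theorem on the subclass $C^u_{\rho,N}$ of tuples having a \emph{uniform} unitary $\rho$-dilation.

We strengthen both of these results. For $1\leq\sigma\leq\rho$, denote by $K_N(\rho,\sigma)$ the infimum of the numbers $u>0$ such that, for every $\bA\in C_{\rho,N}$, the tuple $u^{-1}\bA$ is simultaneously similar to a member of $C_{\sigma,N}$. The classical theorem gives $K_1(\rho,\sigma)=1$. For $N>1$, the estimates in \cite{K1}, when optimized, give
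\begin{equation}\label{eq:old}
\frac{2\rho}{1+\sqrt{4\rho-3}}\leq K_N(\rho,1)\leq\rho,
\end{equation}
which leaves the order of growth anywhere between $\sqrt\rho$ and $\rho$. We know of no later improvement of \eqref{eq:old}. The recent work of O.~M.~Shalit and E.~Shamovich \cite{SS} (see also \cite{SSS}) gives a spectral radius criterion for an individual tuple to be similar to a point of an open operator space ball, but does not estimate that radius on $C_{\rho,N}$. Our main result, Theorem~\ref{thm:main}, states that
\begin{equation}\label{eq:new}
\Big(\frac{\rho}{\sigma}\Big)^{1-1/N}\leq K_N(\rho,\sigma)\leq\gamma_N\Big(\frac{\rho}{\sigma}\Big)^{1-1/N},
\qquad \gamma_N=1+O\Big(\frac{\log^2N}{N}\Big).
\end{equation}
Thus $K_N(\rho,\sigma)$ is determined up to an absolute constant in all three parameters, and up to a factor $1+o(1)$, uniformly in $\rho$ and $\sigma$, as $N\to\infty$.

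Section~\ref{sec:prelim} collects the definitions and the known results that we use. In Section~\ref{sec:example} we build a member of $C_{\rho,N}$ from the exterior algebra of $\mathbb{C}^N$ and find exactly which of its multiples are similar to members of $C_{\sigma,N}$. It follows that, for $N>1$, no two of the classes $C_{\rho,N}$, $\rho\geq1$, coincide up to similarity. In Section~\ref{sec:uniform} we estimate the powers of a pencil at non-commuting arguments in terms of its powers at scalar arguments, and deduce a uniform dilation theorem for the whole class $C_{\rho,N}$. Section~\ref{sec:similar} contains the proof of \eqref{eq:new}. There we also show that $\gamma_N$ cannot be replaced by $1$, and we relate our results to those of \cite{SS,GS,Th}. The exact value of $K_N(\rho,\sigma)$ for a fixed $N>1$ remains open.

\section{Preliminaries}\label{sec:prelim}

We write $L(\cX)$ for the algebra of bounded operators on a Hilbert space $\cX$, $P_\cX$ for the orthogonal projection onto $\cX$, $w(R)$ for the numerical radius of an operator $R$, and $\Real R:=(R+R^*)/2$. Let $\mathcal{Z}^N$ be the family of all $N$-tuples of contractions on a common Hilbert space, and let $\mathcal{C}^N$ be the subfamily of tuples of commuting strict contractions. For $\bA\in L(\cX)^N$, $z\in\mathbb{C}^N$, $\bZ\in\mathcal{Z}^N$ and a word $\omega=\omega_1\cdots\omega_n$ in the letters $1,\ldots,N$, put
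\[
z\bA:=\sum_{k=1}^Nz_kA_k,\qquad \bA\otimes\bZ:=\sum_{k=1}^NA_k\otimes Z_k,\qquad A_\omega:=A_{\omega_1}\cdots A_{\omega_n}.
\]
The tuples \emph{simultaneously similar} to $\bA$ are $S\bA S^{-1}:=(SA_kS^{-1})_{k=1}^N$, where $S$ is bounded and invertible.

Following \cite{K1}, we say that $\bA\in C_{\rho,N}$ if there is a tuple $\bU$ on a space $\widetilde\cX\supset\cX$ such that $\zeta\bU$ is unitary for every $\zeta\in\mathbb{T}^N$ and
\begin{equation}\label{eq:dil}
(z\bA)^n=\rho P_\cX(z\bU)^n|\cX,\qquad z\in\mathbb{C}^N,\ n\geq1.
\end{equation}
If $\bU$ can be chosen so that
\begin{equation}\label{eq:udil}
A_\omega=\rho P_\cX U_\omega|\cX\quad\text{for all non-empty words }\omega,
\end{equation}
then $\bU$ is called a \emph{uniform unitary $\rho$-dilation}, and we write $\bA\in C^u_{\rho,N}$.

Comparing Fourier coefficients in $(\zeta\bU)^*\zeta\bU=I$ gives $\sum_kU_k^*U_k=I$ and $U_k^*U_l=0$ for $k\neq l$. Hence $\|\bU\otimes\bZ\|\leq1$ for $\bZ\in\mathcal{Z}^N$, and every $\bA\in C_{\rho,N}$ satisfies
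\begin{equation}\label{eq:basic}
\|\bA\otimes\bZ\|\leq\rho\quad(\bZ\in\mathcal{Z}^N),\qquad
\|(\zeta\bA)^n\|\leq\rho\quad(\zeta\in\mathbb{T}^N,\ n\geq1).
\end{equation}

For an operator $R$ of spectral radius less than one, set
\[
\psi_\rho(R):=I+\frac2\rho\sum_{n=1}^\infty R^n=\Big(1-\frac1\rho\Big)I+\frac1\rho(I+R)(I-R)^{-1}.
\]
The second expression shows that $\Real\psi_\rho(R)\succeq0$ if, in addition, $\|R\|\leq1$ and $\rho\geq1$.

\begin{thm}\label{thm:char}
For $\bA\in L(\cX)^N$ and $\rho>0$, each of the following implies the other two:
\begin{description}
\item[(i)] $\bA\in C_{\rho,N}$;
\item[(ii)] for every $\bC\in\mathcal{C}^N$, the spectral radius of $\bA\otimes\bC$ is less than one and $\Real\psi_\rho(\bA\otimes\bC)\succeq0$;
\item[(iii)] $\bA\otimes\bC\in C_\rho$ for every $\bC\in\mathcal{C}^N$.
\end{description}
\end{thm}

This is proved in \cite[Section~3]{K1}. It shows that $C_{\rho,N}$ is stable under multiplication by numbers in $[0,1]$, and that
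\begin{equation}\label{eq:pb}
\|(\bA\otimes\bC)^n\|\leq\rho,\qquad\bA\in C_{\rho,N},\ \bC\in\mathcal{C}^N,\ n\geq1.
\end{equation}
The classes $C_{\rho,N}$ increase with $\rho$. In the other direction,
\begin{equation}\label{eq:trivial}
C_{\rho,N}\subset\frac\rho\sigma\,C_{\sigma,N},\qquad1\leq\sigma\leq\rho.
\end{equation}
For $N=1$ this is the theorem of T.~Ando and K.~Nishio \cite{AnN} that $\rho$ times the operator radius $w_\rho$ is non-decreasing on $[1,\infty)$. The general case follows from (iii); see \cite[Section~4]{K1}.

The next result is a part of \cite[Theorem~3.1]{K2}.

\begin{thm}\label{thm:nc}
Let $\cX$ be separable, and let operators $f_\omega\in L(\cX)$ be given for all non-empty words $\omega$. Suppose that, for every $N$-tuple $\bZ$ of strict contractions, the series $I+\sum_{n\geq1}\sum_{|\omega|=n}f_\omega\otimes Z_\omega$ converges in norm and has positive semi-definite real part. Then there is a tuple $\bU$ on a space containing $\cX$ such that $\zeta\bU$ is unitary for all $\zeta\in\mathbb{T}^N$ and $f_\omega=2P_\cX U_\omega|\cX$ for all non-empty $\omega$.
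\end{thm}

\begin{cor}\label{cor:nc}
Suppose that, for every $N$-tuple $\bZ$ of strict contractions, the spectral radius of $\bA\otimes\bZ$ is less than one and $\Real\psi_\rho(\bA\otimes\bZ)\succeq0$. Then $\bA\in C^u_{\rho,N}$.
\end{cor}

\begin{proof}
Write $\cX$ as an orthogonal sum of separable subspaces reducing all the $A_k$. Apply Theorem~\ref{thm:nc} on each of them with $f_\omega=\frac2\rho A_\omega$, and take the orthogonal sum of the dilations.
\end{proof}

Finally, we need the similarity theorem of \cite[Section~5]{K1} with a bound on the condition number. The argument below is the one given there, with a unit adjoined.

\begin{prop}\label{prop:sim}
If $\rho\geq1$ and $\bA\in C^u_{\rho,N}\cap L(\cX)^N$, then there is a positive invertible $S\in L(\cX)$ such that $\|S\|\|S^{-1}\|\leq2\rho-1$ and $\|(S\bA S^{-1})\otimes\bZ\|\leq1$ for all $\bZ\in\mathcal{Z}^N$. In particular, $S\bA S^{-1}\in C_{1,N}$.
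\end{prop}

\begin{proof}
Let $\bU$ satisfy \eqref{eq:udil}. The operators $p(\bU)\oplus p(0)$ on $\widetilde\cX\oplus\mathbb{C}$, where $p$ is a polynomial in $N$ non-commuting variables, form a unital algebra. The formula
\[
\pi\big(p(\bU)\oplus p(0)\big):=\rho P_\cX p(\bU)|\cX+(1-\rho)p(0)I=p(\bA)
\]
defines a unital homomorphism on it, and $\|\pi\|_{cb}\leq2\rho-1$. By Paulsen's theorem \cite[Theorem~9.1]{Pa}, there is an invertible $S$ with $\|S\|\|S^{-1}\|=\|\pi\|_{cb}$ such that $S\pi(\cdot)S^{-1}$ is completely contractive. We may replace $S$ by $(S^*S)^{1/2}$. Then $\|(S\bA S^{-1})\otimes\bZ\|\leq\|\bU\otimes\bZ\|\leq1$.
\end{proof}

\section{The tuples $\bA^{(\rho)}$}\label{sec:example}

From now on $N\geq2$. Let $e_1,\ldots,e_N$ be the standard basis of $\mathbb{C}^N$. Let $\Lambda=\Lambda^0\oplus\cdots\oplus\Lambda^N$ be the exterior algebra of $\mathbb{C}^N$, with its usual orthonormal basis $e_J$, $J\subset\{1,\ldots,N\}$. The operators $c_kx:=e_k\wedge x$ are contractions on $\Lambda$ satisfying $c_kc_l+c_lc_k=0$ for all $k,l$. We have $c_ke_J=\pm e_{J\cup\{k\}}$ if $k\notin J$, and $c_ke_J=0$ otherwise.

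We close the sequence $\Lambda^0\to\Lambda^1\to\cdots\to\Lambda^N$ into a cycle by identifying $e_{\{1,\ldots,N\}}$ with $e_\emptyset$. With this identification, the formula
\[
E_kx:=\frac{c_kx}{\sqrt{j(N-j+1)}},\qquad x\in\Lambda^{j-1},\ j=1,\ldots,N,
\]
defines a tuple $\bE$ on the space $\cX_N:=\Lambda^0\oplus\cdots\oplus\Lambda^{N-1}$ of dimension $2^N-1$. For $\rho\geq1$, let $\Delta\in L(\cX_N)$ act as $\rho^{-1/2}$ on $\Lambda^0$ and as the identity on the other summands, and put
\begin{equation}\label{eq:example}
\bA^{(\rho)}:=(\rho\Delta E_1\Delta,\ldots,\rho\Delta E_N\Delta).
\end{equation}
Thus $\bA^{(\rho)}$ is obtained from $\bE$ by giving the $N$ steps of the cycle the weights $\sqrt\rho,\rho,\ldots,\rho,\sqrt\rho$.

\begin{note}
For $N=2$, the tuple $\bE$ is unitarily equivalent to the pair of $3\times3$ matrices whose multiples provide the counterexample in \cite[Section~5]{K1}.
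\end{note}

\begin{prop}\label{prop:member}
For every $\rho\geq1$ we have $\bA^{(\rho)}\in C_{\rho,N}$.
\end{prop}

\begin{proof}
Let $\bC\in\mathcal{C}^N$ act on $\cH$, and put $V:=\bE\otimes\bC$. The part of $\sum_kc_k\otimes C_k$ leading from $\Lambda^{j-1}\otimes\cH$ to $\Lambda^j\otimes\cH$ is a block matrix with contractive entries. At most $j$ entries in each row and at most $N-j+1$ in each column are non-zero. By the Schur test, its norm is at most $\sqrt{j(N-j+1)}$. The $N$ corresponding parts of $V$ have mutually orthogonal domains and mutually orthogonal ranges, so $\|V\|\leq1$.

Let $Q$ be the projection onto $\Lambda^0\otimes\cH$. Since the $C_k$ commute, $(\sum_kc_k\otimes C_k)^2=0$, whence $V(I-Q)V=0$. Also $QVQ=0$, because $N\geq2$. Writing $\Delta$ for $\Delta\otimes I_\cH$, we obtain
\[
V^3=VQVQV=0,\qquad V\Delta^2V=\rho^{-1}V^2.
\]
Therefore $R:=\bA^{(\rho)}\otimes\bC=\rho\Delta V\Delta$ satisfies $R^n=\rho\Delta V^n\Delta$ for all $n\geq1$. In particular $R^3=0$, and
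\[
\Real\psi_\rho(R)=(I-\Delta^2)+\Delta\big(\Real\psi_1(V)\big)\Delta\succeq0.
\]
It remains to apply Theorem~\ref{thm:char}.
\end{proof}

\begin{thm}\label{thm:lower}
Let $\rho,\sigma\geq1$ and $u>0$. The tuple $u^{-1}\bA^{(\rho)}$ is simultaneously similar to a member of $C_{\sigma,N}$ if and only if $u\geq(\rho/\sigma)^{1-1/N}$.
\end{thm}

\begin{proof}
Put $q:=(\rho/\sigma)^{1-1/N}$. Both $q^{-1}\bA^{(\rho)}$ and $\bA^{(\sigma)}$ arise from $\bE$ by giving the steps of the cycle positive weights with product $\sigma^{N-1}$. Hence they are similar, by an operator which is scalar on each $\Lambda^j$. Together with Proposition~\ref{prop:member}, this proves that $u\geq q$ is sufficient.

Conversely, let $S\bA^{(\rho)}S^{-1}=u\bT$ with $\bT\in C_{\sigma,N}$. For $1\leq j\leq N-1$ define
\[
\xi_j:=\binom Nj^{-1/2}\sum_{|J|=j}e_J\otimes e_J\in\cX_N\otimes\Lambda,\qquad s_j:=\|(S\otimes I)\xi_j\|>0,
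\]
so that $s_j^2$ is the mean of $\|Se_J\|^2$ over the sets $J$ with $j$ elements. Let $\mathbf{c}=(c_1,\ldots,c_N)\in\mathcal{Z}^N$. The signs in $c_ke_J\otimes c_ke_J$ cancel, and each set with $j$ elements is reached from $j$ of its subsets. Since $\binom Nj/\binom N{j-1}=(N-j+1)/j$, we get
\[
(\bA^{(\rho)}\otimes\mathbf{c})\xi_{j-1}=\rho\,\xi_j,\qquad2\leq j\leq N-1.
\]
Apply $S\otimes I$, and use the bound $\|\bT\otimes\mathbf{c}\|\leq\sigma$ from \eqref{eq:basic}. This gives
\begin{equation}\label{eq:step}
\rho s_j\leq u\sigma s_{j-1},\qquad2\leq j\leq N-1.
\end{equation}

The two remaining steps of the cycle are treated together. Let $f_k=\pm e_{\{1,\ldots,N\}\setminus\{k\}}$, with the sign chosen so that $c_kf_k=e_{\{1,\ldots,N\}}$. For $\zeta\in\mathbb{T}^N$ put
\[
x_\zeta:=N^{-1/2}\sum_k\bar\zeta_kf_k,\qquad y_\zeta:=N^{-1/2}\sum_k\zeta_ke_k.
\]
Then $(\zeta\bA^{(\rho)})x_\zeta=\sqrt\rho\,e_\emptyset$ and $(\zeta\bA^{(\rho)})e_\emptyset=\sqrt\rho\,y_\zeta$. As $\|(\zeta\bT)^2\|\leq\sigma$, it follows that $\rho\|Sy_\zeta\|\leq u^2\sigma\|Sx_\zeta\|$. Squaring and integrating over $\mathbb{T}^N$, we find
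\begin{equation}\label{eq:double}
\rho s_1\leq u^2\sigma s_{N-1}.
\end{equation}
The product of \eqref{eq:double} and the $N-2$ inequalities \eqref{eq:step} yields $\rho^{N-1}\leq u^N\sigma^{N-1}$, that is, $u\geq q$.
\end{proof}

Taking $u=1$, and recalling that $C_{\sigma,N}\subset C_{1,N}$ for $\sigma<1$, we obtain the following.

\begin{cor}\label{cor:hierarchy}
For $\rho>1$, the tuple $\bA^{(\rho)}\in C_{\rho,N}$ is not simultaneously similar to any member of $\bigcup_{0<\sigma<\rho}C_{\sigma,N}$.
\end{cor}

\section{Non-commutative powers and uniform $\rho$-dilations}\label{sec:uniform}

Put
\[
\kappa_N:=(N+1)^{\lceil\log_2(N-1)\rceil},\qquad\beta_N:=\tfrac12N^4(N-1)^2\kappa_N.
\]
Then $\beta_N\geq2N^2$ and $\log\beta_N=O(\log^2N)$.

\begin{thm}\label{thm:growth}
Let $\rho\geq\beta_N$, and let $\bA\in L(\cX)^N$ satisfy \eqref{eq:basic}. Then
\begin{equation}\label{eq:growth}
\|(\bA\otimes\bZ)^n\|\leq\frac{N\rho}{\beta_N}\Big(\beta_N^{1/N}\rho^{1-1/N}\Big)^n,\qquad\bZ\in\mathcal{Z}^N,\ n\geq1.
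\end{equation}
\end{thm}

\begin{note}
Unlike \eqref{eq:pb}, the estimate \eqref{eq:growth} allows non-commuting arguments.
\end{note}

The idea is that the operators $A_k/\rho$ satisfy the relations of the exterior algebra up to errors of order $1/\rho$. A product of $N$ of them is therefore small unless each letter occurs exactly once. In that exceptional case we use the error term left by the adjacent part of the product. In this way a factor of order $1/\rho$ is gained for every $N$ letters.

We fix some notation for the proof. Let $\cH$ be a Hilbert space. Write $B_k:=\rho^{-1}A_k\otimes I_\cH$, and $\widehat Z:=I_\cX\otimes Z$ for $Z\in L(\cH)$. Define $D_t$, for $t\in\mathbb{Z}_+^N\setminus\{0\}$, by
\[
\rho^{-1}(z\bA)^m\otimes I_\cH=\sum_{|t|=m}z^tD_t,\qquad m\geq1,
\]
where $|t|=t_1+\cdots+t_N$. Set $D_t:=0$ if $t$ has a negative coordinate. By \eqref{eq:basic} and the Cauchy estimates, $\|D_t\|\leq1$. Moreover, $D_{e_k}=B_k$ and
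\begin{equation}\label{eq:rec}
\sum_{k=1}^NB_kD_{t-e_k}=\rho^{-1}D_t,\qquad t\in\mathbb{Z}_+^N,\ |t|\geq2.
\end{equation}
In particular,
\begin{equation}\label{eq:anti}
B_k^2=\rho^{-1}D_{2e_k},\qquad B_kB_l+B_lB_k=\rho^{-1}D_{e_k+e_l}\quad(k\neq l).
\end{equation}

A \emph{link} is an expression $X=\sum_kB_k\widehat Z_k$ with contractions $Z_k\in L(\cH)$. A \emph{chain of length} $m\geq1$ is a product of $m$ links, each with its own coefficients $Z_k$. A chain of length $0$ is an operator $\widehat Z$ with $\|Z\|\leq1$. Chains are always taken together with their defining expressions. A chain \emph{omits} the letter $k$ if $Z_k=0$ in each of its links.

By \eqref{eq:basic}, every chain is a contraction. Each $B_k$ is a link. An operator $\widehat Z$ with $\|Z\|\leq1$ commutes with all the $B_k$ and can be absorbed into a neighbouring link. Hence a product of chains is a chain, and the lengths add. For $n\geq0$ put
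\[
g_n:=\sup\big\{\|YD_t\|:\ Y\text{ is a chain of length at least }n,\ t\in\mathbb{Z}_+^N\setminus\{0\}\big\}\leq1.
\]
In the next three lemmas $n$ is fixed, $\eta:=g_n/\rho$, and $Y$ denotes an arbitrary chain of length at least $n$.

\begin{lem}\label{lem:move}
Let $V$ be a chain of length $m$ which omits $k$. Then
\begin{equation}\label{eq:move}
\|YB_kV-(-1)^mYVB_k\|\leq m(N-1)\eta.
\end{equation}
If $m\leq N-2$, then $\|YB_kVB_k\|\leq(N-1)^2\eta$.
\end{lem}

\begin{proof}
For $m=0$ the left-hand side of \eqref{eq:move} vanishes. For $V=X_1\cdots X_m$ we have
\[
B_kV-(-1)^mVB_k=\sum_{i=1}^m(-1)^{i-1}X_1\cdots X_{i-1}(B_kX_i+X_iB_k)X_{i+1}\cdots X_m.
\]
By \eqref{eq:anti}, $B_kX_i+X_iB_k$ is a sum of $N-1$ terms of the form $\rho^{-1}D_{e_k+e_l}\widehat Z_l$. Since $YX_1\cdots X_{i-1}$ is a chain of length at least $n$, each term contributes at most $\eta$. This proves \eqref{eq:move}.

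Multiply on the right by $B_k$, and note that $\|YVB_k^2\|\leq\eta$ by \eqref{eq:anti}. We get $\|YB_kVB_k\|\leq(m(N-1)+1)\eta$, which implies the second assertion.
\end{proof}

A chain $W$ of length $N$, whose $i$th link has coefficients $Z_k^{(i)}$, expands as
\[
W=\sum_{|\omega|=N}B_\omega\widehat Z^{(1)}_{\omega_1}\cdots\widehat Z^{(N)}_{\omega_N}.
\]
If $\mathcal{P}$ is a property of words, let $W[\mathcal{P}]$ be the part of this sum over the words having that property. For $J\subset\{1,\ldots,N\}$, let $\#_J$ denote the number of positions in a word occupied by letters from $J$, and let $\#_k:=\#_{\{k\}}$. Put $b:=\binom N2(N-1)^2$.

\begin{lem}\label{lem:repeat}
Let $W$ be a chain of length $N$.
\begin{description}
\item[(i)] $\|YW[\#_k\geq2]\|\leq b\eta$ for every $k$.
\item[(ii)] If $W$ omits the letter $1$, then $\|YW\|\leq\kappa_Nb\eta$.
\end{description}
\end{lem}

\begin{proof}
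(i) Fix $p<q$. The words in which the first two occurrences of $k$ are at the positions $p$ and $q$ contribute an operator $V_1B_kV_2B_kV_3$. Here $V_1,V_2,V_3$ are chains, and $V_2$ omits $k$ and has length $q-p-1\leq N-2$. Apply Lemma~\ref{lem:move} with $YV_1$ in place of $Y$, and sum over the $\binom N2$ pairs $p<q$.

(ii) We adapt the familiar search for a repeated letter by bisection of the alphabet. For $\lambda\in\mathbb{T}$, let $W_{J,\lambda}$ be the chain obtained from $W$ by multiplying all the coefficients $Z_k^{(i)}$ with $k\in J$ by $\lambda$. If $\mu$ is the normalized Lebesgue measure on $\mathbb{T}$, then
\begin{equation}\label{eq:fourier}
W[\mathcal{P}\text{ and }\#_J=m]=\int_{\mathbb{T}}\lambda^{-m}W_{J,\lambda}[\mathcal{P}]\,d\mu(\lambda).
\end{equation}
So a bound for $\|YW[\mathcal{P}]\|$ which is valid for all chains $W$ of length $N$ remains valid when a condition $\#_J=m$ is added to $\mathcal{P}$.

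We claim that, for all chains $W$ of length $N$ and all integers $d\geq0$,
\begin{equation}\label{eq:bisect}
\|YW[\#_J=m]\|\leq(N+1)^db\eta\qquad\text{if }1\leq|J|\leq2^d\text{ and }m>|J|.
\end{equation}
For $|J|=1$, and in particular for $d=0$, this follows from (i) and \eqref{eq:fourier}. Proceeding by induction on $d$, let $2\leq|J|\leq2^d$, and split $J$ into non-empty sets $J',J''$ of size at most $2^{d-1}$. We may suppose that $m\leq N$. Then
\[
W[\#_J=m]=\sum_{m'+m''=m}W[\#_{J'}=m'\text{ and }\#_{J''}=m'']
\]
has at most $N+1$ terms. In each of them $m'>|J'|$ or $m''>|J''|$. By the induction hypothesis and \eqref{eq:fourier}, each term, multiplied on the left by $Y$, has norm at most $(N+1)^{d-1}b\eta$. This proves \eqref{eq:bisect}.

If $W$ omits $1$, then $W=W[\#_J=N]$ with $J=\{2,\ldots,N\}$, and (ii) follows.
\end{proof}

\begin{lem}\label{lem:gain}
We have $g_{n+N}\leq\beta_Ng_n/\rho$.
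\end{lem}

\begin{proof}
Every chain of length at least $n+N$ has the form $YW$ with $W$ of length $N$. Fix $t\in\mathbb{Z}_+^N\setminus\{0\}$ and write
\[
YWD_t=YW[\#_1=0]D_t+YW[\#_1\geq2]D_t+YW[\#_1=1]D_t.
\]
Since $W[\#_1=0]$ is a chain omitting $1$, Lemma~\ref{lem:repeat} bounds the first two terms by $\kappa_Nb\eta$ and $b\eta$, respectively.

The third term is a sum of $N$ operators $YV_1B_1V_2D_t$, where $V_1$ and $V_2$ are chains omitting $1$, and $V:=V_1V_2$ has length $N-1$. By \eqref{eq:move},
\[
\|YV_1B_1V_2D_t\|\leq(N-1)^2\eta+\|YVB_1D_t\|.
\]
Identity \eqref{eq:rec}, with $t+e_1$ in place of $t$, gives
\[
YVB_1D_t=\rho^{-1}YVD_{t+e_1}-\sum_{k=2}^NYVB_kD_{t+e_1-e_k}.
\]
The first operator on the right has norm at most $\eta$. For $k\geq2$, the chain $VB_k$ has length $N$ and omits $1$, so $\|YVB_k\|\leq\kappa_Nb\eta$. Altogether,
\[
\|YWD_t\|\leq\Big(\kappa_Nb+b+N\big((N-1)^2+1\big)+N(N-1)\kappa_Nb\Big)\eta.
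\]
Since $N((N-1)^2+1)\leq4b$, the right-hand side is at most $(N^2-N+6)\kappa_Nb\eta$. This does not exceed $\beta_N\eta$, because $(N^2-N+6)(N-1)\leq N^3$ for $N\geq2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:growth}]
Lemma~\ref{lem:gain} gives $g_n\leq(\beta_N/\rho)^{\lfloor n/N\rfloor}$ for all $n\geq0$. Let $\bZ\in\mathcal{Z}^N$ act on $\cH$, and let $X:=\rho^{-1}\bA\otimes\bZ$. Then $X^n=\sum_kX^{n-1}D_{e_k}\widehat Z_k$. As $\beta_N/\rho\leq1$ and $\lfloor(n-1)/N\rfloor\geq n/N-1$, we conclude that
\[
\|X^n\|\leq Ng_{n-1}\leq N(\beta_N/\rho)^{n/N-1}.
\]
Multiplication by $\rho^n$ gives \eqref{eq:growth}.
\end{proof}

We can now pass from arbitrary unitary $\rho$-dilations to uniform ones. Put $\alpha_N:=(1+1/N)\beta_N^{1/N}$.

\begin{thm}\label{thm:uniform}
For every $\rho\geq1$,
\[
C_{\rho,N}\subset\alpha_N\rho^{1-1/N}\,C^u_{\rho,N}.
\]
The inclusion $C_{\rho,N}\subset u\,C^u_{\rho,N}$ is false for $0<u<\rho^{1-1/N}$.
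\end{thm}

\begin{proof}
Let $\bA\in C_{\rho,N}$ and $\tau:=\alpha_N\rho^{1-1/N}$. Let $\bZ$ be a tuple of strict contractions, and put $R:=\tau^{-1}\bA\otimes\bZ$. If $\rho\leq\beta_N$, then $\tau>\rho$. Hence $\|R\|<1$ by \eqref{eq:basic}, and $\Real\psi_\rho(R)\succeq0$. If $\rho>\beta_N$, then Theorem~\ref{thm:growth} shows that the spectral radius of $R$ is less than one and that
\[
\|\psi_\rho(R)-I\|\leq\frac2\rho\cdot\frac{N\rho}{\beta_N}\sum_{n=1}^\infty\Big(1+\frac1N\Big)^{-n}=\frac{2N^2}{\beta_N}\leq1.
\]
Again $\Real\psi_\rho(R)\succeq0$. By Corollary~\ref{cor:nc}, $\tau^{-1}\bA\in C^u_{\rho,N}$.

If $u^{-1}\bA^{(\rho)}\in C^u_{\rho,N}$, then Proposition~\ref{prop:sim} and Theorem~\ref{thm:lower} give $u\geq\rho^{1-1/N}$.
\end{proof}

\section{On similarity of $\rho$-contractions to $\sigma$-contractions}\label{sec:similar}

Put
\[
\gamma_N:=\Big(1+\frac3N\Big)N^{2/N}\alpha_N=\Big(1+\frac1N\Big)\Big(1+\frac3N\Big)(N^2\beta_N)^{1/N}.
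\]
Since $\log\beta_N=O(\log^2N)$, we have $\gamma_N=1+O(N^{-1}\log^2N)$. In particular, the sequence $\gamma_N$ is bounded.

\begin{thm}\label{thm:main}
Let $N\geq2$ and $1\leq\sigma\leq\rho$. For every $\bA\in C_{\rho,N}\cap L(\cX)^N$ there is an invertible $S\in L(\cX)$ such that
\begin{equation}\label{eq:main}
S\bA S^{-1}\in\gamma_N\Big(\frac\rho\sigma\Big)^{1-1/N}C_{\sigma,N},\qquad\|S\|\|S^{-1}\|\leq\frac\rho\sigma.
\end{equation}
For $\bA=\bA^{(\rho)}$, no similarity of any condition number achieves a factor smaller than $(\rho/\sigma)^{1-1/N}$. Consequently,
\[
(\rho/\sigma)^{1-1/N}\leq K_N(\rho,\sigma)\leq\gamma_N(\rho/\sigma)^{1-1/N}.
\]
\end{thm}

\begin{proof}
The assertion about $\bA^{(\rho)}$ is contained in Proposition~\ref{prop:member} and Theorem~\ref{thm:lower}. We prove \eqref{eq:main}. Put $M:=N^2$. If $\rho/\sigma\leq M$, then $\rho/\sigma\leq M^{1/N}(\rho/\sigma)^{1-1/N}$, and by \eqref{eq:trivial} we can take $S=I$.

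Suppose that $\rho>M\sigma$, and define $\theta\in(0,1)$ by $\rho^{1-\theta}=M\sigma$. Let $\tau:=\alpha_N\rho^{1-1/N}$. By Theorem~\ref{thm:uniform} and Proposition~\ref{prop:sim}, there is a positive invertible $S_0$ such that $\|S_0\|\|S_0^{-1}\|\leq2\rho$ and $\|(S_0\bA S_0^{-1})\otimes\bZ\|\leq\tau$ for all $\bZ\in\mathcal{Z}^N$. We use the standard device of interpolating between $I$ and $S_0$, and put $S:=S_0^\theta$. Then
\[
\|S\|\|S^{-1}\|\leq(2\rho)^\theta\leq\frac{2\rho}{M\sigma}\leq\frac\rho\sigma.
\]

Fix $\bC\in\mathcal{C}^N$ and $n\geq1$. The entire function
\[
F(\lambda):=(S_0^\lambda\otimes I)(\bA\otimes\bC)^n(S_0^{-\lambda}\otimes I)
\]
is bounded on the strip $0\leq\Real\lambda\leq1$. Imaginary powers of $S_0$ are unitary. Hence $\|F(\lambda)\|\leq\rho$ for $\Real\lambda=0$, by \eqref{eq:pb}, and $\|F(\lambda)\|\leq\tau^n$ for $\Real\lambda=1$. The three lines theorem gives $\|F(\theta)\|\leq M\sigma\tau^{\theta n}$. Therefore the operator $R:=(M\tau^\theta)^{-1}(S\bA S^{-1})\otimes\bC$ satisfies
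\[
\|R^n\|\leq\sigma M^{1-n},\qquad n\geq1.
\]
In particular, its spectral radius is less than one. F.~Kittaneh's inequality $2w(R)\leq\|R\|+\|R^2\|^{1/2}$, valid for every Hilbert space operator \cite{Ki}, now gives
\[
2\|\Real R\|\leq\sigma+\sqrt\sigma/N\leq\sigma(1+1/N).
\]
With $v:=1+3/N$ we obtain
\[
\|\Real\psi_\sigma(R/v)-I\|\leq\frac2{\sigma v}\Big(\|\Real R\|+\sum_{n=2}^\infty\|R^n\|\Big)\leq\frac1v\Big(1+\frac1N+\frac2{N^2-1}\Big)\leq1.
\]
By Theorem~\ref{thm:char}, $S\bA S^{-1}\in vM\tau^\theta\,C_{\sigma,N}$. Finally, $\alpha_N\geq1$ and $\rho^\theta=\rho/(M\sigma)$, so
\[
vM\tau^\theta\leq vM\alpha_N\Big(\frac\rho{M\sigma}\Big)^{1-1/N}=\gamma_N\Big(\frac\rho\sigma\Big)^{1-1/N}.\qedhere
\]
\end{proof}

\begin{rem}
For fixed $\rho$ and $\sigma$, Theorem~\ref{thm:main} gives $\lim_{N\to\infty}K_N(\rho,\sigma)=\rho/\sigma$. So if a factor independent of the number of variables is required, allowing similarities does not improve the inclusion \eqref{eq:trivial} at all.
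\end{rem}

The next proposition shows that $\gamma_N$ cannot be replaced by $1$ for any $N\geq2$. Its proof also shows that the similarity theorem fails already for pairs of $2\times2$ matrices.

\begin{prop}\label{prop:two}
For $1<\rho<2$ and $N\geq2$,
\[
K_N(\rho,1)\geq r:=\frac\rho{\sqrt{1+(\rho-1)^2}}.
\]
In particular, $K_N(\rho,1)>\rho^{1-1/N}$ for all $\rho>1$ sufficiently close to $1$.
\end{prop}

\begin{proof}
Note that $1<r<\sqrt2$. Define $\bA\in L(\mathbb{C}^2)^N$ by
\[
z\bA=\frac r2\begin{bmatrix}0&z_1+z_2\\z_1-z_2&0\end{bmatrix}.
\]
If $\bC$ is a tuple of commuting contractions, then $\|(\bA\otimes\bC)^2\|\leq r^2/2<1$. For $\zeta\in\mathbb{T}^N$, the off-diagonal entries $x,y$ of $R:=\zeta\bA$ satisfy $|x|^2+|y|^2=r^2$. The Hermitian matrix
\[
\rho(I-R)^*\big(\Real\psi_\rho(R)\big)(I-R)=\rho I-(\rho-1)(R+R^*)+(\rho-2)R^*R
\]
has trace $2\rho-(2-\rho)r^2>0$. Its determinant is
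\begin{multline*}
\rho^2+\rho(\rho-2)r^2+(\rho-2)^2|xy|^2-(\rho-1)^2|x+\bar y|^2\\
\geq\rho^2+\rho(\rho-2)r^2-2(\rho-1)^2r^2=0.
\end{multline*}
Thus $\Real\psi_\rho(\zeta\bA)\succeq0$ on $\mathbb{T}^N$. Only two variables are involved, and two commuting contractions have a commuting unitary power dilation \cite{An}. By the spectral theorem and compression, $\Real\psi_\rho(\bA\otimes\bC)\succeq0$ for all $\bC\in\mathcal{C}^N$. Hence $\bA\in C_{\rho,N}$.

As in \cite{K1}, consider the product $(A_1+A_2)(A_1-A_2)$. It has the eigenvalue $r^2$. If $u^{-1}\bA$ is similar to a member of $C_{1,N}$, its spectral radius is at most $u^2$, and so $u\geq r$. The last assertion holds because $r=\rho-O((\rho-1)^2)$ as $\rho\downarrow1$.
\end{proof}

We finish with the relation of these results to recent work.

\begin{rem}
By \eqref{eq:basic} and Theorem~\ref{thm:char}, $C_{1,N}$ is the closed unit ball of the norm $\sup_{\bZ\in\mathcal{Z}^N}\|\bA\otimes\bZ\|$, which comes from the operator space $\max(\ell^1_N)$. The spectral radius that Shalit and Shamovich \cite{SS} attach to this space is
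\[
r(\bA)=\lim_{n\to\infty}\sup_{\bZ\in\mathcal{Z}^N}\|(\bA\otimes\bZ)^n\|^{1/n}.
\]
They prove that $r(\bA)<1$ if and only if $\bA$ is similar to a point of the open ball. Hence $K_N(\rho,1)$ is the supremum of $r(\bA)$ over $C_{\rho,N}$, and Theorems~\ref{thm:lower} and \ref{thm:uniform} place this supremum between $\rho^{1-1/N}$ and $\alpha_N\rho^{1-1/N}$. By contrast, the spectral radius defined in \cite{K1}, which uses commuting arguments only, is at most one on $C_{\rho,N}$.
\end{rem}

\begin{rem}
The exact value of $K_2(2,1)$ is related to an open dilation problem. Let $d$ be the least number such that every pair of contractions is a compression of $d$ times a pair of commuting normal contractions. Its value is unknown; I.~Thompson \cite{Th} proved that $d\leq2/\sqrt\phi\approx1.572$, where $\phi$ is the golden ratio. Recall that $R\in C_2$ if and only if $w(R)\leq1$ \cite{Be}. For $\bA\in C_{2,2}$ we therefore have $w(\bA\otimes\bZ)\leq d$ for all $\bZ\in\mathcal{Z}^2$. Since $\psi_2(R)=(I-R)^{-1}$, Corollary~\ref{cor:nc} and Proposition~\ref{prop:sim} give $K_2(2,1)\leq d$.

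In the other direction, let $U,V$ be the unitary generators of a universal rotation $C^*$-algebra, and let $h:=\|U+U^*+V+V^*\|$. The gauge automorphisms $(U,V)\mapsto(\zeta_1U,\zeta_2V)$ show that $\bA:=\frac2h(U,V)$ satisfies $w(\zeta\bA)\leq1$ on $\mathbb{T}^2$. By \cite{An} and Theorem~\ref{thm:char}, $\bA\in C_{2,2}$. The unitaries $U\otimes\overline U$ and $V\otimes\overline V$ commute, and by gauge invariance their joint spectrum is $\mathbb{T}^2$. So $\bA\otimes(\overline U,\overline V)$ has spectral radius $4/h$, and $K_2(2,1)\geq4/h$. These numbers $4/h$ are the lower bounds for $d$ found by M.~Gerhold and O.~M.~Shalit \cite{GS}, whose numerical computations give values of about $1.544$.
\end{rem}

\end{document}
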